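# A dimension count for the graphical constraints of van Ommen and Drton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ommen and Drton attach a labelled tree, and hence a sparse matrix $M$ of covariances, to each rational constraint $\omega$ of a half-trek identifiable linear structural equation model. Their main theorem says that $\det M$ is a multiple of the numerator of $\omega$. We give a short proof without induction. Subtracting $\omega$ from one entry of $M$ gives a matrix that maps a subspace into a subspace of smaller dimension. That matrix is singular, so $\det M$ equals $\omega$ times a minor of $M$.

## 1. Known results and what is new

Foygel, Draisma and Drton [1] introduced the half-trek criterion (HTC). It recovers the coefficient matrix $\Lambda$ of a linear structural equation model as a rational function of the covariance matrix $\Sigma$. Van Ommen and Mooij [2] showed that the model is then described generically by the vanishing of certain entries of $(I-\Lambda)^T\Sigma(I-\Lambda)$, called the *rational constraints*.

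Van Ommen and Drton [3, Algorithm 1] construct a *graphical constraint* for each rational constraint. Their main result [3, Theorem 1] is that the polynomial it represents is a multiple of the numerator of the rational constraint. Their proof is the only one I know of. It introduces an auxiliary matrix for every partially built tree and proves a bordered-determinant identity by Cramer's rule. It then follows the construction by induction, expanding a determinant at each step.

Two other works are closely related. Van Ommen [4] evaluates these constraints efficiently for bow-free acyclic graphs, again by a recursive use of Cramer's rule. Earlier, Drton, Robeva and Weihs [5, Section 3] derived vanishing nested determinants from overdetermined linear systems, under ancestrality assumptions.

**What is new** is a proof of [3, Theorem 1], in full generality, by one application of rank–nullity to the finished tree. It needs no induction, intermediate trees or Cramer's rule, and it uses no result from [3]. It gives the exact identity

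$$\det M=\omega\,\det N,$$

where $N$ is $M$ with one row and one column deleted.

The identity also simplifies the passage to divisibility. The factors produced by the induction in [3] are in general only rational functions (see Section 4), so that route needs the further fact that their product is a polynomial. Here the multiplier is a minor of $M$, so it is automatically a polynomial.

The linear algebra we use is classical. It is the coordinate-free form of the easy half of the Frobenius–König theorem: an $n\times n$ matrix with an $r\times s$ zero block is singular if $r+s>n$.

Section 2 gives the definitions and the statement, and Section 3 gives the proof. Sections 4 and 5 are supplements that the proof does not use.

## 2. Definitions and statement

Let $G=(V,D,B)$ be a mixed graph without self-loops. Directed cycles and bows are allowed. Write $\mathrm{pa}(u)$ for the set of parents of $u$. Write $\mathrm{htr}(u)$ for the set of vertices reachable from $u$ by a half-trek, that is, by a directed path whose first edge may instead be bidirected.

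Let $\Sigma=(\sigma_{ij})$ be a symmetric $V\times V$ matrix of indeterminates. All linear algebra is over the field $K=\mathbb R(\Sigma)$ of rational functions, and $e_u$ denotes a standard basis vector of $K^V$.

### The rational constraint

Fix an HTC-identifying family $(Y_u)_{u\in V}$, meaning one that satisfies the hypotheses of [1, Theorem 1]. In particular $|Y_u|=|\mathrm{pa}(u)|$, and $V$ has a total order in which every element of $Y_u\cap\mathrm{htr}(u)$ precedes $u$.

The matrix $\Lambda=(\lambda_{pu})$, written $\Lambda_{\mathcal Y}(\Sigma)$ in [2, 3], is defined column by column in this order. It has $\lambda_{pu}=0$ unless $p\in\mathrm{pa}(u)$. Put

$$
\varepsilon_u=(I-\Lambda)e_u=e_u-\sum_{p\in \mathrm{pa}(u)}\lambda_{pu}e_p,
\qquad
z_{y,u}=\begin{cases}\varepsilon_y&\text{if } y\in Y_u\cap\mathrm{htr}(u),\\ e_y&\text{if } y\in Y_u\setminus\mathrm{htr}(u).\end{cases}
$$

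The entries $\lambda_{pu}$, $p\in\mathrm{pa}(u)$, are by definition the solution of the linear system

$$
z_{y,u}^T\,\Sigma\,\varepsilon_u=0\qquad(y\in Y_u). \tag{1}
$$

This is the system $\mathbf A^{(u)}\Lambda_{\mathrm{pa}(u),u}=\mathbf b^{(u)}$ of [1–3] with all terms moved to one side, since

$$\mathbf A^{(u)}_{y,p}=z_{y,u}^T\Sigma e_p,\qquad \mathbf b^{(u)}_y=z_{y,u}^T\Sigma e_u .$$

Each $\mathbf A^{(u)}$ is invertible over $K$ by [1, proof of Theorem 1], which is what makes $\Lambda$ well defined.

Fix $v\ne w$ with $v\leftrightarrow w\notin B$, $v\notin Y_w$ and $w\notin Y_v$. The rational constraint for this pair is $\omega=0$, where

$$
\omega=\big[(I-\Lambda)^T\Sigma(I-\Lambda)\big]_{vw}=\varepsilon_v^T\,\Sigma\,\varepsilon_w. \tag{2}
$$

### The graphical constraint

Algorithm 1 of [3] builds a tree whose nodes $t$ carry labels $L(t)\subseteq V$. Each node is created with a one-element label. We call that element the *head* $h(t)$ of the node.

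Start with two adjacent *seeds* $t_1,t_2$, with heads $v,w$, and expand both. To *expand* a node $t$ with head $u$:

- replace its label by $\{u\}\cup\mathrm{pa}(u)$;
- for each $y\in Y_u$, attach to $t$ a new node with head $y$, called a *child* of $t$;
- expand those children whose heads lie in $\mathrm{htr}(u)$.

The order on $V$ ensures that this terminates.

The tree is bipartite. Call the nodes on the side of $t_1$ *row nodes* and the others *column nodes*. The matrix $M$ has a row $(a,i)$ for each row node $a$ and each $i\in L(a)$. It has a column $(b,j)$ for each column node $b$ and each $j\in L(b)$. Its entries are

$$
M_{(a,i),(b,j)}=\begin{cases}\sigma_{ij}&\text{if $a$ and $b$ are adjacent},\\0&\text{otherwise}.\end{cases}
$$

The graphical constraint represents the polynomial $\det M$, up to sign.

The algorithm in [3] ends by merging leaves that have a common neighbour, taking the union of their labels. This only renames rows and columns of $M$, because the merged labels are disjoint. Indeed, a leaf has no children, so its label consists of its head alone. The leaves adjacent to a node are among its children and, if the node is a seed, the other seed. These have distinct heads, since $v\notin Y_w$ and $w\notin Y_v$. We therefore work with the unmerged tree.

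List the row $(t_1,v)$ first and the column $(t_2,w)$ first. Let $N$ be $M$ with its first row and first column deleted. An empty determinant equals $1$.

**Theorem.** *The matrix $M$ is square, and*

$$\det M=\omega\,\det N .$$

*In particular, if $\omega=f/g$ with $f,g\in\mathbb R[\Sigma]$ coprime, then $f$ divides $\det M$ in $\mathbb R[\Sigma]$.*

The last sentence is [3, Theorem 1].

## 3. Proof

**Step 1: the size of $M$.** Suppose there are $r$ row nodes and $s$ column nodes. Since $|Y_u|=|\mathrm{pa}(u)|$, the size of a node's label is one more than its number of children. The children of the row nodes are exactly the $s-1$ column nodes other than $t_2$. So $M$ has

$$n=r+s-1$$

rows. By symmetry it also has $n$ columns.

**Step 2: one vector for each node.** Put $x_t=\varepsilon_{h(t)}$ if $t$ was expanded, and $x_t=e_{h(t)}$ otherwise. In both cases $x_t$ is supported on $L(t)$ and has coordinate $1$ at $h(t)$. Equations (1) and (2) say exactly that

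$$
x_{t'}^T\Sigma x_t=0\quad\text{if $t'$ is a child of $t$},
\qquad\qquad
x_{t_1}^T\Sigma x_{t_2}=\omega. \tag{3}
$$

Let $P$ be the $n\times r$ matrix whose column $a$ has the entry $(x_a)_i$ in position $(a,i)$ for each $i\in L(a)$, and zeros elsewhere. Define the $n\times s$ matrix $Q$ in the same way from the column nodes. In each matrix the columns are nonzero and have disjoint supports, so $P$ has rank $r$ and $Q$ has rank $s$.

By the definition of $M$, the $(a,b)$ entry of $P^TMQ$ is $x_a^T\Sigma x_b$ if $a$ and $b$ are adjacent, and $0$ otherwise. By (3) and the symmetry of $\Sigma$, the matrix $P^TMQ$ therefore has $\omega$ in position $(t_1,t_2)$ and zeros elsewhere.

Let $E$ be the $n\times n$ matrix with $1$ in its top left corner and zeros elsewhere. Then $P^TEQ$ has $1$ in position $(t_1,t_2)$ and zeros elsewhere. Hence

$$
P^T(M-\omega E)\,Q=0. \tag{4}
$$

**Step 3: the dimension count.** By (4), $M-\omega E$ maps the column space of $Q$, of dimension $s$, into $\ker P^T$, of dimension $n-r=s-1$. So $M-\omega E$ is singular. Since the determinant is linear in the first row,

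$$0=\det(M-\omega E)=\det M-\omega\det N .$$

If $\omega=f/g$ in lowest terms, this gives $g\det M=f\det N$. Both determinants lie in the unique factorization domain $\mathbb R[\Sigma]$, and $f$ is coprime to $g$. Thus $f$ divides $\det M$. ∎

## 4. An example

Take the graph of [3, Figure 2], with edges

$$1\to2\to4,\qquad 1\leftrightarrow3,\qquad 1\leftrightarrow4,\qquad 2\leftrightarrow3 .$$

Let $Y_u=\mathrm{pa}(u)$ and $(v,w)=(3,4)$. Here $2\in\mathrm{htr}(4)$ and $1\notin\mathrm{htr}(2)$. With heads listed first, the tree is the path

$$\{3\}\;-\;\{4,2\}\;-\;\{2,1\}\;-\;\{1\}.$$

So $r=s=2$, $n=3$, and

$$
M=\begin{pmatrix}\sigma_{34}&\sigma_{23}&0\\ \sigma_{24}&\sigma_{22}&\sigma_{12}\\ \sigma_{14}&\sigma_{12}&\sigma_{11}\end{pmatrix},\qquad
P=\begin{pmatrix}1&0\\0&1\\0&-\lambda_{12}\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0\\-\lambda_{24}&0\\0&1\end{pmatrix}.
$$

Then

$$
P^TMQ=\begin{pmatrix}\varepsilon_3^T\Sigma\varepsilon_4&0\\ \varepsilon_2^T\Sigma\varepsilon_4&\varepsilon_2^T\Sigma e_1\end{pmatrix}
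=\begin{pmatrix}\omega&0\\0&0\end{pmatrix}.
$$

The two zeros in the bottom row are the equations defining $\lambda_{24}$ and $\lambda_{12}$. The theorem gives

$$\det M=\omega\,(\sigma_{11}\sigma_{22}-\sigma_{12}^2).$$

The induction in [3] reaches this multiplier as the product of $\det\mathbf A^{(2)}=\sigma_{11}$ and the non-polynomial factor $\det\mathbf A^{(4)}=\sigma_{22}-\sigma_{12}^2/\sigma_{11}$.

## 5. The multiplier as a product

After proving their theorem, van Ommen and Drton remark that each expansion of a node with head $u$ contributes a factor $\det\mathbf A^{(u)}$ to the multiplier. This is not part of the theorem, but it follows from the same vectors $x_t$.

**Proposition.** *We have*

$$\det N=\pm\prod_{t\ \mathrm{expanded}}\det\mathbf A^{(h(t))}.$$

*In particular $\det N\neq0$, and $\omega=\det M/\det N$.*

*Proof.* Call a row or column $(t,i)$ a *head* row or column if $i=h(t)$, and a *tail* row or column otherwise. For each non-seed node $t$, replace its head row (or column) in $N$ by the combination of all its rows (or columns) with coefficients $x_t$. This preserves $\det N$, because the coefficient of the head is $1$.

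By (3), the entries lying in both a head row and a head column are now zero. Listing heads before tails, we obtain

$$\begin{pmatrix}0&X\\X'&*\end{pmatrix}.$$

By Step 1, $X$ is square of size $r-1$ and $X'$ is square of size $s-1$. So $\det N=\pm\det X\det X'$.

The rows of $X$ are indexed by the row nodes $a\ne t_1$. Its columns are indexed by the pairs $(b,p)$, where $b$ is an expanded column node and $p\in\mathrm{pa}(h(b))$. The corresponding entry is $x_a^T\Sigma e_p$ if $a$ and $b$ are adjacent, and $0$ otherwise.

For each expanded column node $b$, group the rows indexed by the children of $b$ with the columns $(b,p)$. These groups partition the rows and the columns of $X$, and the diagonal block belonging to $b$ is $\mathbf A^{(h(b))}$. A child of $b$ is adjacent only to $b$ and to its own children, which were created after $b$. Listing the nodes $b$ in order of creation therefore makes $X$ block triangular. Hence

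$$\det X=\pm\prod_b\det\mathbf A^{(h(b))},$$

where $b$ runs over the expanded column nodes. The same argument applied to $(X')^T$ gives the product over the expanded row nodes. ∎
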